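\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Bound}{{\partial\Omega}}
\newcommand{\st}{\boldsymbol{\sigma}\cdot\boldsymbol{t}}
\newcommand{\eps}{\varepsilon}

\title[A short proof of the spectral gap bound]{A short proof of the spectral gap bound for graphene quantum dots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benguria, Fournais, Stockmeyer and Van Den Bosch bounded the spectral gap of the Dirac operator on a simply connected planar $C^2$-domain from below in terms of its area. We derive their bound, for the whole family of boundary conditions and with the same constant, by applying the Pythagorean theorem and Green's formula to a field of unit vectors. The proof needs no auxiliary boundary value problem, no boundary regularity of eigenspinors and no local analysis of their zeros.
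\end{abstract}

\maketitle

\section{Introduction}
At low energy, an electron in a graphene flake is modelled by a massless Dirac operator on a bounded region $\Omega\subset\R^2$. The edge of the flake enters through a boundary condition, the usual choices being the zigzag, armchair and infinite mass conditions \cite{AB,BM}. Whether the flake behaves as a semiconductor depends on the presence of a spectral gap around zero. Benguria, Fournais, Stockmeyer and Van Den Bosch \cite{BFSV} proved that, for simply connected $\Omega$ and a family of boundary conditions containing the infinite mass one, the gap is at least an explicit multiple of $\abs{\Omega}^{-1/2}$. The purpose of this note is to give a simpler proof of their result, which is Theorem~\ref{thm:gap} below.

The original proof adapts a method of B\"ar \cite{Bar}. It reduces the problem to the infinite mass case by the variational principle, expands the weighted norm of a modified connection, and solves a Neumann problem to find the weight. For smooth boundaries, the infinite mass case is also contained in the earlier work of Raulot \cite{Raulot} and in that of Ji and Lin \cite[Theorem~4.1]{JL}. There too, a conformal factor or a weight is obtained from a boundary value problem.

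Two recent papers, both on smooth domains with infinite mass boundary conditions, work with the eigenspinor $u$ itself. Ammari and Qiu \cite{AQ} obtain the optimal constant. They show by a deformation argument that the first eigenspinor has no zeros, and then study an associated map to the sphere. The closest work to ours is that of Zhang \cite[Section~3]{Zhang}. Extending an argument of Branding \cite{Branding}, Zhang integrates $\Delta\log\abs{u}$ and finds an identity for the number of zeros of $u$, from which the gap bound follows at once. This route requires regularity of $u$ up to the boundary and an expansion of $u$ at each of its zeros. At boundary zeros, that expansion rests on conformal flattening, reflection and a holomorphic factorization \cite[Section~4]{AQ}.

We replace this computation by a first-order inequality, Lemma~\ref{lem:main}, for functions that need not solve any equation and may have any number of components. The first freedom lets us approximate by $C^1$-functions. The second lets us remove all zeros by appending one small component. The inequality then applies directly to every boundary condition in the family. We prove it, together with the theorem, in Section~\ref{sec:proof}. In Section~\ref{sec:valleys} we observe that it covers armchair boundary conditions as well.

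\subsection{Definitions and the main theorem}
Let $\Omega\subset\R^2$ be a bounded domain with $C^2$-boundary, and let $\boldsymbol t=(t_1,t_2)$ be the positively oriented unit tangent vector of $\Bound$. Put $t=t_1+it_2$ and $\partial_\pm=\partial_1\pm i\partial_2$. In terms of the Pauli matrices,
\[
T=-i\boldsymbol\sigma\cdot\nabla=-i\begin{pmatrix}0&\partial_-\\ \partial_+&0\end{pmatrix},
\qquad
\st=\begin{pmatrix}0&\bar t\\ t&0\end{pmatrix},
\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
For $\eta\in\R$, let $A_\eta=\cos(\eta)\,\st+\sin(\eta)\,\sigma_3$, and let $D_\eta$ be the restriction of $T$ to
\[
\mathcal D(D_\eta)=\{u\in H^1(\Omega,\C^2) : A_\eta u=u \text{ on }\Bound\}.
\]
The values $\eta=0$ and $\eta=\pi$ give the infinite mass conditions. The operator $D_\eta$ is symmetric, so its eigenvalues are real.

\begin{theorem}[{\cite[Theorem~1]{BFSV}}]\label{thm:gap}
Let $\Omega\subset\R^2$ be a bounded, simply connected domain with $C^2$-boundary. Let $\eta\in\R$ satisfy $\cos\eta\neq0$, and set
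\[
b=\frac{1-\sin\eta}{\cos\eta},\qquad B=\min\bigl(\abs b,\abs b^{-1}\bigr).
\]
Then every eigenvalue $\lambda$ of $D_\eta$ satisfies
\[
\lambda^2\geq\frac{2\pi}{\abs\Omega}\,B^2 .
\]
\end{theorem}

\begin{remark}
Under these hypotheses $D_\eta$ is self-adjoint with compact resolvent \cite{BFSVsa}, so the theorem is an estimate on the whole spectrum. Our proof uses neither property.
\end{remark}

\begin{remark}
Several ingredients are borrowed. The rescaling of one spinor component, and the way the curvature arises from the boundary condition, come from \cite{BFSV}. The complex line spanned by $(u_1,\bar u_2)$ is the sphere-valued map of \cite{AQ,Zhang}. Bounding a topological density by an energy density goes back at least to Belavin and Polyakov \cite{BP}, and degree formulas were used to estimate Dirac eigenvalues on closed surfaces in \cite{FLPP}. The appended component is a variant of the familiar regularization $(\abs u^2+\eps^2)^{1/2}$, used for spinors in \cite{FL}, arranged so that the boundary condition is preserved exactly.
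\end{remark}

\subsection{Notation}\label{sec:notation}
From now on $\Omega$ is as in Theorem~\ref{thm:gap}. The inner product $\langle\cdot,\cdot\rangle$ of $\C^n$ is antilinear in its first argument. Boundary values of $H^1$-functions are traces, and $C^1(\overline\Omega)$ consists of the functions that are $C^1$ in a neighbourhood of $\overline\Omega$. A prime denotes the arclength derivative along $\Bound$, and the curvature $\kappa$ is defined by $t'=i\kappa t$. Since $\Bound$ is $C^2$, the function $t$ is $C^1$. We fix an arbitrary extension $\tau\in C^1(\overline\Omega,\C)$ of it.

Besides the standard density theorems for $H^1$ and $H^1_0$, we use three classical facts.
\begin{enumerate}
\item[(i)] The theorem of turning tangents: $\int_\Bound\kappa=2\pi$. This is the only place where simple connectivity enters.
\item[(ii)] Green's formula: for $w\in C^1(\overline\Omega,\C^n)$,
\[
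2\int_\Omega\Im\langle\partial_1w,\partial_2w\rangle=\int_\Bound\Im\langle w,w'\rangle .
\]
For smooth $w$ this is Stokes' theorem for the form $\Im\langle w,\mathrm dw\rangle$, and the $C^1$ case follows by mollification.
\item[(iii)] A distributional solution $u\not\equiv0$ of $-\Delta u=\lambda^2u$ in $\Omega$ is nonzero almost everywhere. Indeed, $e^{\lambda x_3}u(x_1,x_2)$ is harmonic in $\Omega\times\R$, so $u$ is real analytic, and the zero set of a nontrivial real analytic function on a connected open set has measure zero \cite{Mityagin}.
\end{enumerate}

\section{Proof of the theorem}\label{sec:proof}
The idea is easiest to see for $\eta=0$ and a smooth eigenspinor $u$ without zeros. The boundary condition forces the unit vector $(u_1,\bar u_2)/\abs u$ to acquire a Berry phase $\pi$ along $\Bound$, half the rotation of the tangent. By Green's formula, this phase is the flux of the Berry curvature through $\Omega$. The eigenvalue equation bounds that curvature by $\lambda^2/2$, and so $\pi\le\lambda^2\abs\Omega/2$. The next lemma makes this precise in the generality we need.

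\begin{lemma}\label{lem:main}
Let $m\geq1$ and $f,g\in H^1(\Omega,\C^m)$. Suppose that $g=tf$ on $\Bound$ and that $\abs f^2+\abs g^2>0$ almost everywhere in $\Omega$. Then
\begin{equation}\label{eq:main}
\int_\Omega\frac{\abs{\partial_+f}^2+\abs{\partial_-g}^2}{\abs f^2+\abs g^2}\geq2\pi .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} Assume first that $f$ and $g$ belong to $C^1(\overline\Omega,\C^m)$ and have no common zero in $\overline\Omega$. Define the $\C^{2m}$-valued functions
\[
v=(f,\bar g),\qquad w=v/\abs v .
\]
As $\partial_+\bar g=\overline{\partial_-g}$, the integrand in \eqref{eq:main} is $\abs{\partial_+v}^2/\abs v^2$.

The vectors $\partial_+w$ and $\partial_+v/\abs v$ differ by a multiple of $w$. Hence the component of $\partial_+w$ orthogonal to $w$ has length at most $\abs{\partial_+v}/\abs v$. Its component along $w$ has length at most $\abs{\partial_-w}$, because
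\[
0=\partial_+\langle w,w\rangle=\langle w,\partial_+w\rangle+\langle\partial_-w,w\rangle .
\]
By the Pythagorean theorem,
\begin{equation}\label{eq:inside}
\frac{\abs{\partial_+v}^2}{\abs v^2}\geq\abs{\partial_+w}^2-\abs{\partial_-w}^2=-4\Im\langle\partial_1w,\partial_2w\rangle .
\end{equation}
On $\Bound$, the relation $g=tf$ gives $\abs v^2=2\abs f^2$ and $\langle g,g'\rangle=\langle f,f'\rangle+i\kappa\abs f^2$. Therefore
\begin{equation}\label{eq:boundary}
\Im\langle w,w'\rangle=\frac{\Im\langle v,v'\rangle}{\abs v^2}
=\frac{\Im\langle f,f'\rangle-\Im\langle g,g'\rangle}{2\abs f^2}=-\frac\kappa2 .
\end{equation}
Integrating \eqref{eq:inside} and using (ii), \eqref{eq:boundary} and (i), we find
\[
\int_\Omega\frac{\abs{\partial_+v}^2}{\abs v^2}\geq-2\int_\Bound\Im\langle w,w'\rangle=\int_\Bound\kappa=2\pi .
\]

\emph{Step 2.} In the general case, $g-\tau f$ has zero trace and thus lies in $H^1_0$. Choose $f_k\in C^1(\overline\Omega,\C^m)$ and $h_k\in C_c^\infty(\Omega,\C^m)$ with $f_k\to f$ and $h_k\to g-\tau f$, both in $H^1$ and almost everywhere. Then $g_k=\tau f_k+h_k$ tends to $g$ in the same sense, and $g_k=tf_k$ on $\Bound$.

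For $\eps>0$, the $\C^{m+1}$-valued functions
\[
(f_k,\eps)\qquad\text{and}\qquad(g_k,\eps\tau)
\]
are $C^1$ and satisfy the boundary condition, and the first of them never vanishes. We apply Step~1 to this pair and drop the term $\eps^2\abs\tau^2$ from the denominator:
\[
2\pi\leq\int_\Omega\frac{\abs{\partial_+f_k}^2+\abs{\partial_-g_k}^2+\eps^2\abs{\partial_-\tau}^2}{\abs{f_k}^2+\abs{g_k}^2+\eps^2}.
\]
As $k\to\infty$, the numerators converge in $L^1$, while the denominators converge almost everywhere and are at least $\eps^2$. We may therefore pass to the limit, which yields
\[
2\pi\leq\int_\Omega\frac{\abs{\partial_+f}^2+\abs{\partial_-g}^2}{\abs f^2+\abs g^2}
+\int_\Omega\frac{\eps^2\abs{\partial_-\tau}^2}{\abs f^2+\abs g^2+\eps^2}.
\]
The last integrand is bounded by $\abs{\partial_-\tau}^2$ and tends to zero almost everywhere as $\eps\to0$. Dominated convergence gives \eqref{eq:main}.
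\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $u=(u_1,u_2)$ be an eigenspinor for $\lambda$. The eigenvalue equation and the first row of $A_\eta u=u$ read
\[
\partial_+u_1=i\lambda u_2,\quad\partial_-u_2=i\lambda u_1\quad\text{in }\Omega,
\qquad u_2=b\,t\,u_1\quad\text{on }\Bound,
\]
where $b\neq0$ because $\cos\eta\neq0$. Since $\partial_+\partial_-=\Delta$, we have $-\Delta u=\lambda^2u$, so $u\neq0$ almost everywhere by (iii). Thus Lemma~\ref{lem:main} applies to $f=bu_1$ and $g=u_2$. For this pair,
\[
\abs{\partial_+f}^2+\abs{\partial_-g}^2=\lambda^2\bigl(b^2\abs g^2+b^{-2}\abs f^2\bigr)\leq\frac{\lambda^2}{B^2}\bigl(\abs f^2+\abs g^2\bigr),
\]
and \eqref{eq:main} gives $2\pi\leq\lambda^2\abs\Omega/B^2$.
\end{proof}

\section{Application to the two-valley operator}\label{sec:valleys}
When both valleys of graphene are kept, the Hamiltonian is $H=T\oplus T$, acting on spinors $\psi\in H^1(\Omega,\C^4)$ subject to a condition $A\psi=\psi$ on $\Bound$; see \cite{AB}. The eigenvalue bounds of \cite[Section~3]{BFSV} for $H$ follow from the case $m=2$ of Lemma~\ref{lem:main}.

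Let $\psi$ be an eigenspinor of $H$ with eigenvalue $\lambda$, and put $p=(\psi_1,\psi_3)$ and $q=(\psi_2,\psi_4)$. Then $\partial_+p=i\lambda q$ and $\partial_-q=i\lambda p$, and $\psi\neq0$ almost everywhere by (iii). Suppose that
\begin{equation}\label{eq:M}
q=tMp\quad\text{on }\Bound
\end{equation}
for a constant unitary $2\times2$ matrix $M$. With $f=Mp$ and $g=q$, the integrand in \eqref{eq:main} equals $\lambda^2$. Hence $\lambda^2\geq2\pi/\abs\Omega$. It remains to identify $M$ in the two cases of interest.

\medskip
\noindent{\bf Infinite mass boundary conditions.}
The valleys are not coupled, and $A\psi=\psi$ is equivalent to \eqref{eq:M} with
\[
A=\begin{pmatrix}\st&0\\0&-\st\end{pmatrix},\qquad M=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]

\medskip
\noindent{\bf Armchair boundary conditions.}
The valleys are coupled through a constant $\nu\in\C$ with $\abs\nu=1$, and $A\psi=\psi$ is equivalent to \eqref{eq:M} with
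\[
A=\begin{pmatrix}0&\bar\nu\,\st\\ \nu\,\st&0\end{pmatrix},\qquad M=\begin{pmatrix}0&\bar\nu\\ \nu&0\end{pmatrix}.
\]

\end{document}
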